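\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\g}{\mathfrak g}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Symmetric convolution semigroups on compact Lie groups: regularity, traces and small time asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the density $k_t$ of a symmetric L\'evy process on a compact connected Lie group $G$ with the density $p_t$ of the process on the Lie algebra that has the same Gaussian part and the same small jumps. For every central process with continuous densities we prove that $k_t(e)=\operatorname{vol}(G)p_t(0)(1+ct+o(t))$, with an explicit constant $c$. No subordination, scaling or regular variation is assumed. On simple groups we find a necessary and sufficient condition for these densities to exist and be smooth. Without centrality we prove that $k_t(e)\sim\operatorname{vol}(G)p_t(0)$, with a rate, when the characteristic exponent lies between multiples of $|\xi|^\alpha$ and $|\xi|^\beta$ and $\beta<2\alpha$. Examples on $\mathrm{SU}(2)$ show that this fails when $\beta=2\alpha$.
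\end{abstract}

\section{Introduction}

For small times, the heat kernel of a compact Lie group looks like the Gaussian kernel of its Lie algebra, and curvature appears only in the first correction. Brownian motion is one member of the class of L\'evy processes, which Hunt \cite{Hu} classified. It is natural to ask how many of the others behave in the same way.

Applebaum \cite{App} studied central semigroups whose Fourier transform is a function of the Casimir operator. He gave sufficient conditions for a smooth density $k_t$ and found the leading term of $k_t(e)$ for the Cauchy process on tori, $\mathrm{SU}(2)$ and $\mathrm{SO}(3)$. He conjectured that $k_t(e)\sim Ct^{-d/\alpha}$ for the generator $-(-\Delta)^{\alpha/2}$ on any compact semisimple group of dimension $d$. Ba\~nuelos and Baudoin \cite{BB} deduced this from Weyl's law. They obtained the leading term of the trace of $e^{-tf(-\Delta)}$ on any compact manifold for regularly varying Bernstein functions $f$. Further work on subordinate Brownian motion includes \cite{ALN,Fa}, and the full expansion for powers of Laplacians is described in \cite{An}. In all these asymptotic results the generator is a function of the Laplacian. This excludes, for instance, central processes whose jumps lie in countably many conjugacy classes, and stable processes that jump along finitely many one-parameter subgroups.

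Our aim is to remove this restriction on compact Lie groups. To a symmetric L\'evy process on $G$, with Gaussian part $a$ and L\'evy measure $\nu$, we attach a \emph{tangent process} on the Lie algebra. It has the same Gaussian part, and its jumps are the logarithms of the jumps lying in a small neighbourhood $U$ of $e$. Let $\psi$ be its exponent and $p_t$ its density. Our first main result, Theorem~\ref{central}, applies to \emph{every} symmetric central semigroup with continuous densities and gives
\[
k_t(e)=\operatorname{vol}(G)\,p_t(0)\Bigl(1+\bigl(\la a\rho,\rho\ra-\nu(G\setminus U)\bigr)t+o(t)\Bigr),
\]
where $\rho$ is half the sum of the positive roots. It also approximates $k_t$ uniformly on $G$. The second, Theorem~\ref{noncentral}, drops centrality. It shows that $k_t(e)\sim\operatorname{vol}(G)p_t(0)$ whenever $c|\xi|^\alpha\le\psi(\xi)\le C|\xi|^\beta$ at infinity with $\beta<2\alpha$. In particular the asymptotics conjectured in \cite{App} hold for all non-degenerate symmetric stable jump laws, whatever their spectral measure. The condition $\beta<2\alpha$ is best possible.

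Several of our tools are borrowed. In the central case we use Kirillov's character formula \cite{Ki}, exponential tilting, and the wrapping map of Dooley and Wildberger \cite{DW}. Maher \cite{Ma} applied that map to the heat kernel and also discussed invariant L\'evy processes. In the non-central case we use the coherent state method of Berezin \cite{Be} and Lieb \cite{Li}, which Simon \cite{Si} extended to compact Lie groups. The additional work lies in finding estimates that need no regularity of the L\'evy measure. Sufficient conditions for smooth densities appear in \cite{App,Liao1,LW,PS}. Our necessary and sufficient condition is modelled on the Euclidean Hartman--Wintner condition, for which see Knopova and Schilling \cite{KS}.

Section~\ref{s2} introduces the tangent process and compares the Plancherel measure of $G$ with Lebesgue measure. Section~\ref{s3} computes the exponent of a central semigroup and proves the regularity criterion. The two main theorems are proved in Sections~\ref{s4} and~\ref{s5}. Section~\ref{s6} contains examples, including those that show sharpness.

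\section{Symmetric semigroups and their tangent processes}\label{s2}

Throughout, $G$ is a compact connected Lie group of dimension $d\ge1$, with neutral element $e$. Its Lie algebra $\g$ carries an $\Ad$-invariant inner product, with orthonormal basis $X_1,\dots,X_d$, and is identified with its dual. We write $V$ for the Riemannian volume of $G$. Densities on $G$ refer to normalized Haar measure $dg$, and densities on $\g$ to Lebesgue measure. On $\g$ we put $\hat u(\xi)=\int e^{i\la\xi,X\ra}u(X)\,dX$, and similarly for measures. The letters $c,C$ denote positive constants that may change from line to line.

Let $B_s$ be the open ball of radius $s$ about $0$ in $\g$. Fix $R>0$ such that $\exp$ maps a neighbourhood of $\overline{B_R}$ diffeomorphically onto its image, and set
\[
r=R/8,\qquad U=\exp B_r .
\]

\subsection{Weights and orbits}

Fix a maximal torus and a system of positive roots, with half sum $\rho$. Let $\Lambda\subset\g$ be the set of highest weights. For $\lambda\in\Lambda$ the irreducible representation $\pi_\lambda$ has dimension $d_\lambda$ and character $\chi_\lambda$, and
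\[
-\sum_kd\pi_\lambda(X_k)^2=\kappa_\lambda I,\qquad \kappa_\lambda=|\lambda|^2+2\la\lambda,\rho\ra .
\]
Let $\sigma_\xi$ be the invariant probability measure on the adjoint orbit of $\xi$. Kirillov's formula \cite{Ki} (see also \cite{DW}) states that
\begin{equation}\label{kir}
j(X)\chi_\lambda(\exp X)=d_\lambda\,\hat\sigma_{\lambda+\rho}(X)\qquad(X\in\g).
\end{equation}
Here $j=\hat\sigma_\rho$ is real, even and $\Ad$-invariant, and $j^2$ is the Jacobian of $\exp$. Thus $j(0)=1$ and $0<j\le1$ on $\overline{B_R}$, and $dg=V^{-1}j(X)^2dX$ on $\exp B_R$.

We transfer the Plancherel measure to $\g$ by defining
\[
m=\sum_{\lambda\in\Lambda}d_\lambda^2\,\sigma_{\lambda+\rho}.
\]
By Weyl's dimension formula, $m(B_s)\le C(1+s)^d$.

\begin{lemma}\label{planch}
\begin{enumerate}
\item[(1)] There is a Schwartz function $\omega\ge0$ on $\g$, with $\int\omega=1$, such that $\omega_L=\omega 1_{B_L}$ satisfies
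\[
\sup_\g\bigl|m*\omega_L-V(2\pi)^{-d}\bigr|\le CL^{-4}\qquad(L\ge1).
\]
\item[(2)] If $(1+|X|)^du\in L^2(\g)$, then $\int|\hat u|^2dm\le C\|(1+|X|)^du\|_2^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $\varphi\in C_c^\infty(B_R)$, define $f\in C^\infty(G)$ by $f(\exp X)=V\varphi(X)/j(X)$ for $X\in B_R$, and $f=0$ elsewhere. By \eqref{kir} and Fourier inversion on $G$,
\begin{equation}\label{delta}
\int\hat\varphi\,dm=\sum_\lambda d_\lambda\int_Gf\chi_\lambda\,dg=f(e)=V\varphi(0).
\end{equation}
Choose a real even $\varphi_0\in C_c^\infty(B_{R/2})$ with nonzero integral, normalized so that $\omega=\hat\varphi_0^{\,2}$ has integral one. Applying \eqref{delta} to $e^{-i\la\zeta,\cdot\ra}(\varphi_0*\varphi_0)$ gives
\[
m*\omega(\zeta)=V(2\pi)^{-d}\qquad\text{for every }\zeta\in\g .
\]
Since $\omega\ge0$ and $\omega(0)>0$, it follows that $m(Q)\le C$ for all unit cubes $Q$.

Now tile $\g$ by unit cubes. The function $m*(\omega-\omega_L)$ is at most $C\sum\sup_Q\omega$, where the sum is over the cubes not contained in $B_L$. This proves (1). For (2), sum the Sobolev inequality $\sup_Q|\hat u|^2\le C\|\hat u\|^2_{H^d(Q)}$ over all the cubes and apply Plancherel's theorem.
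\end{proof}

\subsection{Characteristics}

Let $(\mu_t,t\ge0)$ be a weakly continuous convolution semigroup of symmetric probability measures on $G$, with $\mu_0=\delta_e$. We call this a \emph{symmetric semigroup}. By Hunt's theorem in its symmetric form \cite{Hu,App2,Liao}, its generator acts on $C^2(G)$ by
\[
\mathcal Af(x)=\sum_{i=1}^dY_i^2f(x)+\frac12\int_G\bigl(f(xg)+f(xg^{-1})-2f(x)\bigr)\nu(dg).
\]
Here $Y_i=a^{1/2}X_i$ for a nonnegative symmetric operator $a$ on $\g$, and $\nu$ is a symmetric measure with $\nu(\{e\})=0$ and $\int\operatorname{dist}(e,g)^2\nu(dg)<\infty$. The \emph{characteristics} $(a,\nu)$ are unique, and every such pair occurs. By uniqueness, the measures $\mu_t$ are all central if and only if $a$ commutes with $\Ad G$ and $\nu$ is invariant under conjugation.

It follows that $\int\pi_\lambda\,d\mu_t=e^{-tH_\lambda}$, where $H_\lambda$ is self-adjoint and
\begin{equation}\label{form}
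\la H_\lambda v,v\ra=\sum_i\|d\pi_\lambda(Y_i)v\|^2+\frac12\int_G\|\pi_\lambda(g)v-v\|^2\nu(dg).
\end{equation}
The trace of $e^{t\mathcal A}$ on $L^2(G)$ is
\[
K(t)=\sum_\lambda d_\lambda\tr e^{-tH_\lambda}\in[1,\infty].
\]
We recall three consequences of Peter--Weyl theory. The measure $\mu_t$ has a square-integrable density if and only if $K(2t)<\infty$. If $K(t)<\infty$, then $\mu_t$ has the continuous density $k_t(g)=\sum d_\lambda\tr(e^{-tH_\lambda}\pi_\lambda(g)^*)$, and $k_t(e)=K(t)$. If $\|e^{-tH_\lambda}\|=O(|\lambda|^{-N})$ with $N>d+n$, then $k_t\in C^n(G)$. In particular, the semigroup has continuous densities at all positive times exactly when $K$ is finite on $(0,\infty)$.

A superscript $0$ will refer to the semigroup with characteristics $(a,\nu|_U)$. Put $\tau=\nu(G\setminus U)$. Then $H^0_\lambda\le H_\lambda\le H^0_\lambda+2\tau I$, so by the min--max principle
\begin{equation}\label{trunc}
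e^{-2\tau t}\tr e^{-tH^0_\lambda}\le\tr e^{-tH_\lambda}\le\tr e^{-tH^0_\lambda}.
\end{equation}

Let $\nu_0$ be the image of $\nu|_U$ under $\log:U\to B_r$. The \emph{tangent process} is the L\'evy process on $\g$ with exponent
\[
\psi(\xi)=\la a\xi,\xi\ra+\int(1-\cos\la\xi,X\ra)\nu_0(dX)
=\sum_i\la\xi,Y_i\ra^2+\frac12\int|e^{i\la\xi,X\ra}-1|^2\nu_0(dX).
\]
The second expression shows that $\psi^{1/2}$ is subadditive. We put
\[
P(t)=(2\pi)^{-d}\int_\g e^{-t\psi(\xi)}d\xi\in(0,\infty].
\]
If $P$ is finite on $(0,\infty)$, the tangent process has continuous densities $p_t$, and $p_t\le p_t(0)=P(t)=\|p_{t/2}\|_2^2$. A bounded change of $\psi$, such as that caused by changing $r$, multiplies $P(t)$ by $e^{O(t)}$.

We also need the nondecreasing function
\[
\Phi(s)=s^2\tr a+\int\min\{1,s^2|X|^2\}\,\nu_0(dX).
\]
If $Z$ is a standard Gaussian vector in $\g$, then
\begin{equation}\label{Phi}
\psi(\xi)\le2\Phi(|\xi|),\qquad\Phi(s)\le3\,\mathbb E\,\psi(sZ).
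\end{equation}
The second bound holds because $1-e^{-x/2}\ge\frac13\min\{1,x\}$ for $x\ge0$.

\section{Regularity of central densities}\label{s3}

In this section and the next, the semigroup is symmetric and central. By Schur's lemma, $H_\lambda=\Psi(\lambda)I$ and $H^0_\lambda=\Psi^0(\lambda)I$. Since $0\le1/j-1\le C|X|^2$ on $B_r$, the measure
\[
\nu_1=(1/j-1)\nu_0
\]
has finite total mass $\tau_1$. Let $\tilde\psi$, $\tilde P$ and $\tilde p_t$ be defined like $\psi$, $P$ and $p_t$, with $\nu_0$ replaced by $\tilde\nu=\nu_0+\nu_1=\nu_0/j$. The measure $\tilde\nu$ is symmetric, $\Ad$-invariant and carried by $B_r$.

\begin{prop}\label{expo}
Let $c_0=\la a\rho,\rho\ra+\tau_1$. Then $\Psi^0(\lambda)=\tilde\psi(\lambda+\rho)-c_0$ for all $\lambda\in\Lambda$. In particular, $\Psi(\lambda)-\psi(\lambda+\rho)$ is bounded.
\end{prop}

\begin{proof}
Put $F(X)=\chi_\lambda(\exp X)/d_\lambda$. Taking the trace of $H_\lambda^0$ gives
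\[
\Psi^0(\lambda)=-\sum_i\partial_{Y_i}^2F(0)+\int(1-\operatorname{Re}F)\,d\nu_0 .
\]
The form $\la a\xi,\xi\ra$ is constant on orbits, so $-\sum_i\partial_{Y_i}^2\hat\sigma_\xi(0)=\la a\xi,\xi\ra$. Differentiate the identity $\hat\sigma_\rho F=\hat\sigma_{\lambda+\rho}$ twice at $0$ and use $\nabla j(0)=0$. The first term is then seen to be $\la a(\lambda+\rho),\lambda+\rho\ra-\la a\rho,\rho\ra$. For the second term, write
\[
1-\operatorname{Re}F=\frac{1-\operatorname{Re}\hat\sigma_{\lambda+\rho}}{j}-\Bigl(\frac1j-1\Bigr).
\]
By the invariance of $\tilde\nu$, the $\nu_0$-integral of this is $\int(1-\cos\la\lambda+\rho,X\ra)\tilde\nu(dX)-\tau_1$. The last assertion follows since $0\le\Psi-\Psi^0\le2\tau$ and $0\le\tilde\psi-\psi\le2\tau_1$.
\end{proof}

\begin{lemma}\label{orbit}
If $\g$ is simple, then $\psi(\xi)\ge\Phi(|\xi|)/(12d)$ for all $\xi\in\g$.
\end{lemma}

\begin{proof}
The adjoint representation is irreducible. Hence $a=d^{-1}(\tr a)I$ and
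\[
\int_G\la\Ad_g\xi,X\ra^2dg=|\xi|^2|X|^2/d .
\]
Put $M(X)=\int_G(1-\cos\la\Ad_g\xi,X\ra)\,dg$. As $\nu_0$ is invariant, it suffices to show that $M(X)\ge\min\{1,|\xi|^2|X|^2\}/(12d)$.

If $|\xi||X|\le1$, the inequality $1-\cos x\ge x^2/3$ on $[-1,1]$ gives $M(X)\ge|\xi|^2|X|^2/(3d)$. Suppose that $|\xi||X|>1$. The orbit of $X$ has mean zero, so it contains a point at distance at least $|X|$ from $X$. It is connected, so it also contains a point $X'$ with $|X'-X|=1/|\xi|$. Since $1-\cos(x-y)\le2(1-\cos x)+2(1-\cos y)$, the first case gives
\[
1/(3d)\le M(X'-X)\le2M(X')+2M(X)=4M(X).\qedhere
\]
\end{proof}

\begin{theorem}\label{reg}
Let $\g$ be simple, let $(\mu_t,t\ge0)$ be a symmetric central semigroup, and put $\ell=\liminf_{s\to\infty}\Phi(s)/\log s$.
\begin{enumerate}
\item[(1)] The following are equivalent: $\ell=\infty$; $\mu_t$ has a square-integrable density for all $t>0$; $\mu_t$ has a $C^\infty$ density for all $t>0$.
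\item[(2)] The following are equivalent: $\ell>0$; $\mu_t$ has a square-integrable density for some $t>0$; for each $n$, $\mu_t$ has a $C^n$ density for all large $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{expo}, Lemma~\ref{orbit} and \eqref{Phi},
\[
\Phi(|\lambda+\rho|)/(12d)-C\le\Psi(\lambda)\le2\Phi(|\lambda+\rho|)+C .
\]
The lower bound shows that $\mu_t$ has a $C^n$ density once $t\ell>12d(d+n)$. The upper bound gives $K(2t)\ge m(B_s)e^{-4t\Phi(s)-2Ct}$ for all $s$. Counting the multiples of one nonzero highest weight shows that $m(B_s)\ge cs$ for large $s$. Thus $K(2t)<\infty$ implies $\ell\ge1/(4t)$. Both parts follow.
\end{proof}

\section{Small time asymptotics of central densities}\label{s4}

We no longer assume that $\g$ is simple. The first lemma bounds the tails of $\tilde p_t$ relative to the size of $\tilde p_t$ itself. This is what allows us to avoid scaling assumptions.

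\begin{lemma}\label{tilt}
Suppose that $P$ is finite on $(0,\infty)$. For $0<t\le1/2$,
\begin{align}
\tilde p_t(X)&\le Ct^{|X|/r}\tilde P(t)\qquad(X\in\g),\label{t1}\\
\bigl\|(1+|X|)^d\,\tilde p_t\,1_{\{|X|\ge4r\}}\bigr\|_2&\le Ct^2\|\tilde p_t\|_2.\label{t2}
\end{align}
The constant depends only on $G$, its metric, $r$, and an upper bound for $\tr a+\int|X|^2d\nu_0$.
\end{lemma}

\begin{proof}
For $\theta\in\g$ put $b(\theta)=\la a\theta,\theta\ra+\int(\cosh\la\theta,X\ra-1)\tilde\nu(dX)$. On $B_r$ we have $\cosh\la\theta,X\ra-1\le r^{-2}|X|^2e^{r|\theta|}$, so $b(\theta)\le Ce^{r|\theta|}$.

Since the jumps are bounded, $e^{\la\theta,\cdot\ra}\tilde p_t$ is integrable, and its Fourier transform is the analytic continuation $e^{-t\tilde\psi(\xi-i\theta)}$ (see \cite[Theorem 25.17]{Sa}). Moreover
\[
\operatorname{Re}\tilde\psi(\xi-i\theta)=\la a\xi,\xi\ra+\int(1-\cos\la\xi,X\ra)\cosh\la\theta,X\ra\,\tilde\nu(dX)-b(\theta)\ge\tilde\psi(\xi)-b(\theta).
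\]
Take $|\theta|=r^{-1}\log(1/t)$, so that $tb(\theta)\le C$. Fourier inversion and Plancherel's theorem give
\[
\|e^{\la\theta,\cdot\ra}\tilde p_t\|_\infty\le C\tilde P(t),\qquad\|e^{\la\theta,\cdot\ra}\tilde p_t\|_2\le C\|\tilde p_t\|_2 .
\]
Choosing $\theta$ in the direction of $X$ proves \eqref{t1}.

Next fix finitely many unit vectors $\theta_k$ with $\max_k\la\theta_k,X\ra\ge|X|/2$ for all $X$. Summing over these directions gives $\|t^{-|X|/(2r)}\tilde p_t\|_2\le C\|\tilde p_t\|_2$. For $|X|\ge4r$,
\[
(1+|X|)^dt^{|X|/(2r)}\le t^2(1+|X|)^d\,2^{2-|X|/(2r)}\le Ct^2,
\]
and \eqref{t2} follows.
\end{proof}

We use the wrapping map of \cite{DW} in an $L^2$ form. If $u$ is $\Ad$-invariant and $(1+|X|)^du\in L^2(\g)$, put
\[
Wu=\sum_\lambda d_\lambda\,\hat u(\lambda+\rho)\,\overline{\chi_\lambda}.
\]
By Lemma~\ref{planch}(2) the series converges in $L^2(G)$, and
\begin{equation}\label{W1}
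\|Wu\|_2\le C\|(1+|X|)^du\|_2 .
\end{equation}
If $u$ vanishes outside $B_R$, then
\begin{equation}\label{W2}
Wu(\exp X)=Vu(X)/j(X)\quad(X\in B_R),\qquad Wu=0\quad\text{off }\exp B_R .
\end{equation}
Indeed the right-hand sides define a central function, and by \eqref{kir} its integral against $\chi_\lambda$ is $d_\lambda\hat u(\lambda+\rho)$. Comparing Fourier coefficients also gives $Wu*Wu=W(u*u)$ for such $u$.

\begin{theorem}\label{central}
Let $(\mu_t,t\ge0)$ be a symmetric central semigroup on a compact connected Lie group. Then $\mu_t$ has a continuous density for all $t>0$ if and only if $P(t)<\infty$ for all $t>0$. In that case, as $t\to0$,
\begin{equation}\label{main1}
k_t(e)=Vp_t(0)\Bigl(1+\bigl(\la a\rho,\rho\ra-\nu(G\setminus U)\bigr)t+o(t)\Bigr)
\end{equation}
and
\begin{equation}\label{main2}
\sup_{X\in B_R}\Bigl|k_t(\exp X)-\frac{Vp_t(X)}{j(X)}\Bigr|+\sup_{g\notin\exp B_R}k_t(g)=O\bigl(t\,p_t(0)\bigr).
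\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: small jumps.} Suppose that $P$, and hence $\tilde P$, is finite on $(0,\infty)$. Let $0<t\le1/2$ and write $\tilde p_{t/2}=u+w$, where $u=\tilde p_{t/2}1_{B_{4r}}$. By \eqref{t2} and \eqref{W1},
\[
\|u\|_2+\|Wu\|_2\le C\tilde P(t)^{1/2},\qquad\|w\|_2+\|Ww\|_2\le Ct^2\tilde P(t)^{1/2}.
\]
By Proposition~\ref{expo}, $K^0(t)=e^{c_0t}\|W\tilde p_{t/2}\|_2^2<\infty$. By \eqref{trunc} and monotonicity, $K$ is finite on $(0,\infty)$. We also have
\[
e^{-c_0t}k^0_t=(Wu+Ww)*(Wu+Ww),\qquad\tilde p_t=(u+w)*(u+w).
\]
The Cauchy--Schwarz inequality therefore gives
\[
\|e^{-c_0t}k^0_t-W(u*u)\|_\infty+\|\tilde p_t-u*u\|_\infty\le Ct^2\tilde P(t).
\]
The function $u*u$ is continuous and vanishes outside $B_{8r}=B_R$. So \eqref{W2} yields, uniformly,
\begin{equation}\label{small}
e^{-c_0t}k_t^0(g)=
\begin{cases}
V\tilde p_t(X)/j(X)+O(t^2\tilde P(t)),&g=\exp X,\ X\in B_R,\\
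O(t^2\tilde P(t)),&g\notin\exp B_R .
\end{cases}
\end{equation}
Taking $g=e$, and then using \eqref{t1} for $|X|\ge r$, we obtain
\begin{equation}\label{K0}
K^0(t)=Ve^{c_0t}\tilde P(t)\bigl(1+O(t^2)\bigr),\qquad\sup_{G\setminus U}k^0_t=O(t\tilde P(t)).
\end{equation}

\emph{Step 2: the converse implication.} Suppose that $K$, and hence $K^0$, is finite on $(0,\infty)$. Replace $a$ by $a+\varepsilon I$, where $0<\varepsilon\le1$, and mark the resulting quantities by a subscript $\varepsilon$. Step 1 applies to them, with constants independent of $\varepsilon$. So there is $t_0>0$ such that
\[
\tfrac12V\tilde P_\varepsilon(t)\le K^0_\varepsilon(t)\le K^0(t)\qquad(0<t\le t_0,\ 0<\varepsilon\le1).
\]
Letting $\varepsilon\to0$, monotone convergence shows that $\tilde P(t)<\infty$ for $t\le t_0$. Hence $P$ is finite on $(0,\infty)$.

\emph{Step 3: the remaining jumps.} By symmetry of $\nu$,
\[
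\Psi(\lambda)=\Psi^0(\lambda)+\tau-d_\lambda^{-1}\int_{G\setminus U}\chi_\lambda\,d\nu,
\]
and the last term has modulus at most $\tau$. Expanding the exponential and using \eqref{K0} gives
\begin{equation}\label{KK}
\begin{split}
K(t)&=K^0(t)\bigl(1-\tau t+O(t^2)\bigr)+t\int_{G\setminus U}k^0_t\,d\nu\\
&=V\tilde P(t)\bigl(1+(c_0-\tau)t+O(t^2)\bigr).
\end{split}
\end{equation}
In the same way, $\psi=\tilde\psi-\tau_1+\hat\nu_1$ gives
\[
P(t)=\tilde P(t)\bigl(1+\tau_1t+O(t^2)\bigr)-t\int\tilde p_t\,d\nu_1 .
\]
The ratio $\tilde p_t(X)/\tilde P(t)$ is at most one, and by \eqref{t1} it tends to zero for each $X\ne0$. As $\nu_1$ is finite and has no atom at $0$, dominated convergence gives $P(t)=\tilde P(t)(1+\tau_1t+o(t))$. Since $c_0-\tau_1=\la a\rho,\rho\ra$, this and \eqref{KK} prove \eqref{main1}.

Finally, $\Psi-\Psi^0$ and $\psi-\tilde\psi$ are bounded. Fourier inversion then gives $\|k_t-k^0_t\|_\infty\le CtK^0(t)$ and $\|p_t-\tilde p_t\|_\infty\le Ct\tilde P(t)$. So \eqref{main2} follows from \eqref{small}.
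\end{proof}

The term $-\nu(G\setminus U)t$ in \eqref{main1} only accounts for the jumps omitted from the tangent process. Apart from this, the correction of order $t$ depends on the Gaussian part alone.

\section{Small time asymptotics without centrality}\label{s5}

Now let $(\mu_t,t\ge0)$ be any symmetric semigroup. The matrix $H_\lambda$ need not be scalar, and we compare it with the function $\psi$ on an orbit.

Fix $\lambda\in\Lambda$, write $\pi=\pi_\lambda$, and let $v_e$ be a unit highest weight vector. Inner products are linear in the first variable. For $g\in G$ and $X\in\g$ put
\[
v_g=\pi(g)v_e,\qquad Jv(g)=d_\lambda^{1/2}\la v,v_g\ra,\qquad h_X(g)=\la\Ad_g\lambda,X\ra,\qquad q_\lambda=(2\la\lambda,\rho\ra)^{1/2}.
\]
By Schur orthogonality, $J$ is an isometry of the representation space into $L^2(G)$.

\begin{lemma}\label{coh}
For all $X\in\g$, $g\in G$ and unit vectors $v$,
\begin{align}
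\|d\pi(X)v_g-ih_X(g)v_g\|&\le q_\lambda|X|,\label{c1}\\
\|J\,d\pi(X)v-ih_XJv\|_2&\le q_\lambda|X|,\label{c2}\\
\|\pi(\exp X)v_g-e^{ih_X(g)}v_g\|&\le\min\{2,q_\lambda|X|\},\label{c3}\\
\|J\pi(\exp X)v-e^{ih_X}Jv\|_2&\le\min\{2,q_\lambda|X|\}.\label{c4}
\end{align}
\end{lemma}

\begin{proof}
Let $w(X)=d\pi(X)v_e-i\la\lambda,X\ra v_e$. Distinct weight spaces are orthogonal, so $\la d\pi(X)v_e,v_e\ra=i\la\lambda,X\ra$. Hence
\[
\sum_k\|w(X_k)\|^2=\kappa_\lambda-|\lambda|^2=q_\lambda^2,
\]
and so $\|w(X)\|\le q_\lambda|X|$. The vector in \eqref{c1} is $\pi(g)w(\Ad_g^{-1}X)$, which proves that inequality.

Let $D_X$ be the function in \eqref{c2}. As $d\pi(X)-ih_X(g)$ is skew-adjoint,
\[
D_X(g)=-d_\lambda^{1/2}\la v,\pi(g)w(\Ad_g^{-1}X)\ra .
\]
For fixed $g$ the sum $\sum_k|D_{X_k}(g)|^2$ does not depend on the orthonormal basis, so we may compute it in the basis $(\Ad_gX_k)$. Schur orthogonality then gives
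\[
\sum_k\|D_{X_k}\|_2^2=\sum_kd_\lambda\int_G|\la v,\pi(g)w(X_k)\ra|^2dg=q_\lambda^2,
\]
and \eqref{c2} follows by linearity in $X$.

By \eqref{c1} and \eqref{c2}, the curves $s\mapsto e^{-ish_X(g)}\pi(\exp sX)v_g$ and $s\mapsto e^{-ish_X}J\pi(\exp sX)v$ have speed at most $q_\lambda|X|$. Both lie in a unit sphere. This proves \eqref{c3} and \eqref{c4}.
\end{proof}

The next result is an inequality of Berezin--Lieb type. It holds for all characteristics $(a,\nu)$.

\begin{prop}\label{BL}
Let $\eta\in\g$, $t>0$, $0<\delta\le1$ and $z=4\Phi(q_\lambda)+4\Phi(|\rho|+|\eta|)$. Then
\[
e^{-2tz/\delta}\!\int e^{-t(1+\delta)\psi(\xi+\eta)}\sigma_{\lambda+\rho}(d\xi)
\le\frac{\tr e^{-tH_\lambda^0}}{d_\lambda}
\le e^{tz/\delta}\!\int e^{-t(1-\delta)\psi(\xi+\eta)}\sigma_{\lambda+\rho}(d\xi).
\]
\end{prop}

\begin{proof}
Let $v$ be a unit vector. In the Hilbert space $L^2(G)^d\oplus L^2(\frac12\nu_0;L^2(G))$ consider the two vectors
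\[
\bigl((J\,d\pi(Y_i)v)_i,\ X\mapsto J\pi(\exp X)v-Jv\bigr),\qquad
\bigl((ih_{Y_i}Jv)_i,\ X\mapsto(e^{ih_X}-1)Jv\bigr).
\]
Their squared norms are $\la H^0_\lambda v,v\ra$ and $\int\psi(\Ad_g\lambda)|Jv(g)|^2dg$. By \eqref{c2} and \eqref{c4}, the square of the distance between them is at most
\[
q_\lambda^2\tr a+\frac12\int\min\{4,q_\lambda^2|X|^2\}\,\nu_0(dX)\le2\Phi(q_\lambda).
\]
Put $F(g)=\psi(\Ad_g(\lambda+\rho)+\eta)$. By subadditivity of $\psi^{1/2}$ and \eqref{Phi},
\[
|F(g)^{1/2}-\psi(\Ad_g\lambda)^{1/2}|\le(2\Phi(|\rho|+|\eta|))^{1/2}.
\]
The triangle inequality now gives
\begin{equation}\label{up}
\Bigl|\la H^0_\lambda v,v\ra^{1/2}-\Bigl(\int_GF|Jv|^2dg\Bigr)^{1/2}\Bigr|\le z^{1/2}.
\end{equation}
The same argument in the representation space, using \eqref{c1} and \eqref{c3}, gives
\begin{equation}\label{low}
\bigl|\la H^0_\lambda v_g,v_g\ra^{1/2}-F(g)^{1/2}\bigr|\le z^{1/2}.
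\end{equation}
Note that $|x^{1/2}-y^{1/2}|\le z^{1/2}$ implies $(1-\delta)y-z/\delta\le x\le(1+\delta)y+2z/\delta$.

Let $(u_k)$ be an orthonormal eigenbasis of $H^0_\lambda$. Each $|Ju_k|^2dg$ is a probability measure, and $\sum_k|Ju_k(g)|^2=d_\lambda$. By \eqref{up} and Jensen's inequality,
\[
\tr e^{-tH^0_\lambda}\le e^{tz/\delta}\sum_k\int_Ge^{-t(1-\delta)F}|Ju_k|^2dg=e^{tz/\delta}d_\lambda\int_Ge^{-t(1-\delta)F}dg .
\]
This is the upper bound. By Schur orthogonality and Jensen's inequality,
\[
\tr e^{-tH^0_\lambda}=d_\lambda\int_G\la e^{-tH^0_\lambda}v_g,v_g\ra\,dg\ge d_\lambda\int_Ge^{-t\la H^0_\lambda v_g,v_g\ra}dg,
\]
and \eqref{low} gives the lower bound.
\end{proof}

\begin{theorem}\label{noncentral}
Let $(\mu_t,t\ge0)$ be a symmetric semigroup on a compact connected Lie group. Suppose that
\begin{equation}\label{ab}
c|\xi|^\alpha\le\psi(\xi)\le C|\xi|^\beta\qquad\text{for all large }|\xi|,
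\end{equation}
where $0<\alpha\le\beta\le2$ and $\beta<2\alpha$. Then $\mu_t$ has a $C^\infty$ density for all $t>0$, and as $t\to0$,
\[
k_t(e)=Vp_t(0)\bigl(1+O(t^\gamma\log(1/t))\bigr),\qquad\gamma=\frac{2\alpha-\beta}{4\alpha}.
\]
\end{theorem}

\begin{proof}
Put $\vartheta=\beta/(2\alpha)\in[\frac12,1)$, so that $1-\vartheta=2\gamma$. For $t<1$ choose
\[
\delta=t^\gamma,\qquad L=t^{-1/4}.
\]
Let $\eta\in B_L$, let $\xi$ lie on the orbit of $\lambda+\rho$, and write $\zeta=\xi+\eta$. Then $q_\lambda^2\le2|\rho||\xi|\le C(|\zeta|+L)$. By \eqref{Phi} and \eqref{ab}, $\Phi(s)\le C(1+s)^\beta$. So the number $z$ in Proposition~\ref{BL} satisfies
\[
z\le C(|\zeta|^{\beta/2}+L^2)\le C(\psi(\zeta)^\vartheta+t^{-1/2})\le Ct^{-\vartheta}(1+t\psi(\zeta)).
\]
Thus $tz/\delta\le C\delta(1+t\psi(\zeta))$, uniformly in $t,\lambda,\xi$ and $\eta$.

Insert this bound under the integrals in Proposition~\ref{BL} and use \eqref{trunc}. We find a constant $C_1$ such that, with $\varepsilon=C_1\delta$,
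\begin{equation}\label{each}
e^{-\varepsilon}\!\int e^{-(1+\varepsilon)t\psi(\xi+\eta)}\sigma_{\lambda+\rho}(d\xi)
\le\frac{\tr e^{-tH_\lambda}}{d_\lambda}
\le e^{\varepsilon}\!\int e^{-(1-\varepsilon)t\psi(\xi+\eta)}\sigma_{\lambda+\rho}(d\xi).
\end{equation}
Let $t$ be so small that $\varepsilon\le1/2$. With $\eta=0$, the upper bound shows that $\|e^{-tH_\lambda}\|$ decays faster than any power of $|\lambda|$. The same then holds for all larger $t$, which proves smoothness.

Multiply \eqref{each} by $d_\lambda^2\,\omega_L(\eta)$, sum over $\lambda$ and integrate over $\eta$. We have $\int\omega_L=1+O(t)$. By Lemma~\ref{planch}(1), $m*\omega_L=V(2\pi)^{-d}(1+O(t))$ uniformly. Therefore
\begin{equation}\label{sand}
(1-C\varepsilon)\,VP((1+\varepsilon)t)\le K(t)\le(1+C\varepsilon)\,VP((1-\varepsilon)t).
\end{equation}
The function $\log P$ is nonincreasing, and it is convex by H\"older's inequality. Hence
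\[
0\le\log\frac{P(t)}{P((1+\varepsilon)t)}\le\log\frac{P((1-\varepsilon)t)}{P(t)}\le2\varepsilon\log\frac{P(t/2)}{P(t)}\le C\varepsilon\log(1/t).
\]
In the last step we used $P(t)\ge P(1)$ and $P(t/2)\le Ct^{-d/\alpha}$. Together with \eqref{sand}, this completes the proof.
\end{proof}

The upper bound in \eqref{ab} always holds with $\beta=2$. So for $\alpha>1$ the lower bound alone is enough. We do not claim that the exponent $\gamma$ is optimal.

\section{Examples and sharpness}\label{s6}

For $X\in\g$ and $0<\alpha\le2$, write $\mathcal D_X^\alpha=(-X^2)^{\alpha/2}$. Then $-\mathcal D_X^\alpha$ generates a symmetric $\alpha$-stable process run along the subgroup $s\mapsto\exp sX$. Its tangent exponent is $|\la\xi,X\ra|^\alpha+O(1)$, the bounded term coming from the large jumps.

\begin{example}[Stable processes]
Let $\psi_*$ be the exponent of any non-degenerate symmetric $\alpha$-stable law on $\g$, and suppose that $\psi=\psi_*+O(1)$. Such a semigroup exists for every $\psi_*$: keep its Gaussian part and exponentiate its jumps in $B_r$. Let $\Omega$ be the Lebesgue measure of $\{\psi_*\le1\}$. Theorem~\ref{noncentral}, with $\beta=\alpha$, gives
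\[
k_t(e)\sim\frac{V\Omega\,\Gamma(1+d/\alpha)}{(2\pi)^d}\,t^{-d/\alpha}.
\]
If the semigroup is central, the relative error is $O(t)$ by Theorem~\ref{central}. By Karamata's Tauberian theorem, the number $N(E)$ of eigenvalues of $-\mathcal A$ in $[0,E]$ satisfies $N(E)\sim(2\pi)^{-d}V\Omega E^{d/\alpha}$ as $E\to\infty$.
\end{example}

\begin{example}[Different indices in different directions]
Let $\mathcal A=-\sum_i\mathcal D_{X_i}^{\alpha_i}$, where $\max_i\alpha_i<2\min_i\alpha_i$. Theorem~\ref{noncentral} gives
\[
k_t(e)\sim V\prod_{i=1}^d\frac{\Gamma(1+1/\alpha_i)}{\pi\,t^{1/\alpha_i}}.
\]
\end{example}

\begin{example}[Jumps on a sequence of conjugacy classes]
Let $\g$ be simple and $0\ne X\in B_r$. Take $a=0$, and let $\nu$ be the image under $\exp$ of $\sum_{n\ge1}n(\sigma_{2^{-n}X}+\sigma_{-2^{-n}X})$. This measure is singular, and $\Phi(s)$ is comparable to $(\log s)^2$ for large $s$. By Theorem~\ref{reg} the densities are smooth. By Lemma~\ref{orbit} and \eqref{Phi}, $\log P(t)$ is comparable to $1/t$ for small $t$. So $k_t(e)$ grows exponentially in $1/t$, and \eqref{main1} still determines it up to a factor $1+o(t)$.
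\end{example}

\begin{example}[Subordination]
We include this known case for comparison. Let $\mathcal A=-f(-\Delta)$, where $f(u)=bu+\int(1-e^{-us})\Pi(ds)$ is a Bernstein function. Then $a=bI$, and $\nu$ is the $\Pi$-mixture of the heat measures. For $s\le1$, the classical heat kernel expansion shows that the heat measure at time $s$, read in $B_r$, has density
\[
(4\pi s)^{-d/2}e^{-|X|^2/(4s)}\bigl(1+O(s+|X|^2)\bigr).
\]
So it is within $O(s)$ of the Gaussian law in total variation, and $\psi(\xi)=f(|\xi|^2)+O(1)$. If $f(u)/\log u\to\infty$, Theorem~\ref{central} gives
\[
k_t(e)=(1+O(t))\,V(2\pi)^{-d}\int_\g e^{-tf(|\xi|^2)}d\xi .
\]
When $f$ varies regularly with positive index, this recovers the asymptotics of \cite{BB} on $G$. For $f(u)=\sigma\sqrt u$ and $d=3$ the leading term is $V/(\pi^2\sigma^3t^3)$. With the normalizations of \cite{App}, $V=2\pi^2$ for $\mathrm{SU}(2)$ and $V=8\pi^2$ for $\mathrm{SO}(3)$. We recover the values $2/(\sigma t)^3$ and $8/(\sigma t)^3$ found there.
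\end{example}

We finish by showing that $\beta=2\alpha$ cannot be allowed in Theorem~\ref{noncentral}. The example is suggested by the sub-Laplacian on $\mathrm{SU}(2)$, whose heat trace is known to have order $t^{-2}$ \cite{BaBo}.

\begin{prop}
For every $0<\alpha\le1$ and $\varepsilon>0$ there is a symmetric semigroup on $\mathrm{SU}(2)$, with continuous densities, that satisfies \eqref{ab} with $\beta=2\alpha$ and
\[
\limsup_{t\to0}\frac{k_t(e)}{Vp_t(0)}\le\varepsilon .
\]
\end{prop}

\begin{proof}
Let the orthonormal basis $X_1,X_2,X_3$ consist of $i$ times the Pauli matrices. For $b>0$ take
\[
-\mathcal A=\frac1{2\pi}\int_0^{2\pi}\mathcal D^{2\alpha}_{X_1\cos\phi+X_2\sin\phi}\,d\phi+b\,\mathcal D^\alpha_{X_3}.
\]
Then $\psi(\xi)=c_\alpha(\xi_1^2+\xi_2^2)^\alpha+b|\xi_3|^\alpha+O(1)$. So \eqref{ab} holds with $\beta=2\alpha$, and $P(t)\sim C_\alpha b^{-1/\alpha}t^{-2/\alpha}$. It suffices to prove that $K(t)\le1+Ct^{-2/\alpha}$ with $C$ independent of $b$, and then to take $b$ small.

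In the representation $\pi$ of dimension $n+1\ge2$, put $A_k=-i\,d\pi(X_k)$. Then $\sum_kA_k^2=n(n+2)I$, and there is an orthonormal basis $e_l$, $l=-n,-n+2,\dots,n$, with $A_3e_l=le_l$. The first term of $-\mathcal A$ acts as the average of the conjugates of $|A_1|^{2\alpha}$ by $\pi(\exp sX_3)$. This average is the diagonal part of $|A_1|^{2\alpha}$. So the eigenvalue of $-\mathcal A$ on $e_l$ is at least $E_l=\la|A_1|^{2\alpha}e_l,e_l\ra$.

Put
\[
s_l^2=\|A_1e_l\|^2=\tfrac12\bigl(n(n+2)-l^2\bigr)\ge n .
\]
Then $s_{l\pm2}^2\le s_l^2+2|l|\le3s_l^2$. Since $A_1e_l$ is a combination of $e_{l-2}$ and $e_{l+2}$, it follows that $\|A_1^2e_l\|^2\le6s_l^4$. H\"older's inequality for the spectral measure of $A_1$ gives
\[
s_l^{2(2-\alpha)}\le E_l\,\|A_1^2e_l\|^{2(1-\alpha)},
\]
and so $E_l\ge s_l^{2\alpha}/6$.

If $|l|=n-2k$ with $0\le k\le n/2$, then $s_l^2=n+2k(n-k)\ge n(k+1)$. We also have $\sum_{n\ge1}ne^{-(xn)^\alpha}\le Cx^{-2}$ for all $x>0$. Therefore
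\[
K(t)\le1+4\sum_{k\ge0}\sum_{n\ge1}n\,e^{-t(n(k+1))^\alpha/6}\le1+Ct^{-2/\alpha}\sum_{k\ge0}(k+1)^{-2},
\]
as required.
\end{proof}

\end{document}
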